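\documentclass{amsart}
\usepackage{amssymb,enumerate}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\kind}{\ind^{\mathrm K}}
\newcommand{\iind}{\ind^{\mathrm i}}
\newcommand{\uind}{\ind^{\mathrm u}}
\newcommand{\find}{\ind^{\mathrm f}}
\newcommand{\aind}{\ind^{\mathrm a}}
\newcommand{\M}{\mathbb M}
\newcommand{\K}{\mathrm K}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\ATP}{\mathrm{ATP}}
\newcommand{\BTP}{\mathrm{BTP}}
\newcommand{\PM}{\mathrm{PM}^{(2)}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
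\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{pm}}
\newtheorem*{thmC}{Theorem \ref{atp}}
\newtheorem*{thmD}{Theorem \ref{asym}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Witnessing and Transitivity for Abstract Independence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ind$ be an independence relation with full existence and monotonicity. We prove that $\ind$-Kim-independence is witnessed by its own Morley sequences iff it is right transitive, iff it is symmetric and left transitive. This strengthens Miguel-G\'omez's equivalence between witnessing and symmetry, in which compatibility and left transitivity were standing hypotheses.

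When these conditions hold, $\ind$-Kim-independence does not depend on $\ind$, and the theory is $\NSOP_4$ and either $\NSOP_1$ or $\PM$. We also improve Miguel-G\'omez's dichotomy from $\BTP$ to $\ATP$. Finally, we give an $\NSOP_4$ theory in which Conant-independence is not symmetric, answering a question of Mutchnik.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper has two aims. One is to characterise, without side conditions, when a relative notion of Kim-independence is witnessed by its own Morley sequences. The other is to locate the theories where this happens on the classification map.

In simple theories, Kim's Lemma yields the symmetry and transitivity of non-forking \cite{Kim98}. Kaplan and Ramsey extended this picture to Kim-independence in $\NSOP_1$ theories \cite{KR20}. They later showed that Kim-independence is transitive precisely in those theories, and that its Morley sequences then witness Kim-dividing \cite{KR21}. To go beyond $\NSOP_1$, Mutchnik \cite{MutC} relativised Kim-independence to a stationary relation $\ind$. Under a ``generalised freedom axiom'', he proved that the resulting relation is symmetric iff a relative Kim's Lemma holds.

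Miguel-G\'omez \cite{MG} defined $\ind$-Kim-independence for an arbitrary $\ind$, and formalised witnessing as the \emph{generalised universal witnessing property} (GUWP). His symmetry theorem \cite[\S7]{MG} applies to any $\ind$ with full existence and monotonicity, provided that $\ind$-Kim-independence is both compatible with $\ind$ and left transitive. It says that $\ind$-Kim-independence then satisfies GUWP w.r.t.\ $\ind$ iff it is symmetric. We show that the first proviso can be dropped, that the second is a consequence of witnessing, and that transitivity on the right implies all of these properties by itself.

As in \cite{MG}, all bases are models. Our results leave two things open. We do not know whether symmetry alone implies witnessing (Question \ref{question}). Also, we prove Bailetti's conjectural dichotomy \cite{Bai26} for theories with witnessing, and not for all $\NSOP$ theories.

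We fix terminology in \S\ref{sec:relations}. In \S\ref{sec:compatibility} we prove a selection lemma and use it to derive compatibility from witnessing. It follows that, under witnessing, $\ind$-Kim-independence is the weakest of all relative Kim-independence relations, so it is determined by the theory (Corollary \ref{canonical}). The main result is in \S\ref{sec:transitivity}:

\begin{thmA}
Let $\ind$ be an independence relation satisfying full existence and monotonicity. The following are equivalent:
\begin{enumerate}[(i)]
\item $\ind$-Kim-independence satisfies GUWP w.r.t.\ $\ind$.
\item $\ind$-Kim-independence is right transitive.
\item $\ind$-Kim-independence is symmetric and left transitive.
\end{enumerate}
\end{thmA}

In \S\ref{sec:dichotomies} we turn to classification. Symmetry of $\ind$-Kim-independence already implies $\NSOP_4$ (Proposition \ref{nsop4}). Bailetti \cite{Bai26} asks whether every $\NSOP$ theory is $\NSOP_3$ or $\PM$, and proves this for free amalgamation theories under a normality hypothesis. We obtain:

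\begin{thmB}
If the conditions of Theorem \ref{main} hold for some $\ind$, then $T$ is either $\NSOP_3$ or $\PM$.
\end{thmB}

This covers all free amalgamation theories, as well as the Hrushovski constructions treated in \cite{MutC}. Recall that $\NSOP_3=\NSOP_1$ by the theorems of Mutchnik \cite{MutN} and Chernikov \cite{Che26}, and that $\PM$ implies $\ATP$, which implies $\BTP$. The dichotomy between $\NSOP_1$ and $\BTP$ in \cite[\S9]{MG} has a different hypothesis, so we treat it separately. We drop its assumption of quasi-strong finite character and strengthen its conclusion:

\begin{thmC}
Let $\ind\implies\iind$ satisfy full existence and monotonicity, and suppose that $\iind$ satisfies GUWP w.r.t.\ $\ind$. Then $T$ is either $\NSOP_1$ or $\ATP$.
\end{thmC}

Mutchnik proved that symmetry of Conant-independence implies $\NSOP_4$, and left the converse open \cite[\S\S1, 6]{MutC}. In \S\ref{sec:example} we refute the converse, in a theory to which Theorem \ref{main} still applies:

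\begin{thmD}
There is an $\omega$-categorical $\NSOP_4$ theory in which the conditions of Theorem \ref{main} hold for some $\ind$, but Conant-independence is not symmetric.
\end{thmD}

\subsection*{Keywords}
Independence relations; Kim-independence; transitivity; $\NSOP_4$; antichain tree property

\section{Abstract independence relations}\label{sec:relations}
We work in a monster model $\M$ of a complete $\mathcal L$-theory $T$. The letters $M,N$ denote small elementary submodels. Tuples are small, possibly infinite, and are identified with the sets they enumerate when convenient. The definitions in this section follow \cite{MG}.

\begin{definition}
An \textbf{independence relation} is an $\Aut(\M)$-invariant ternary relation $A\ind_M B$ whose base is a model. We use the following properties:
\begin{enumerate}[(i)]
\item \textit{Monotonicity}: $A\ind_M B$ implies $A'\ind_M B'$ for all $A'\subseteq A$ and $B'\subseteq B$.
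\item \textit{Full existence}: for all $A,B,M$, some $A'\equiv_M A$ satisfies $A'\ind_M B$.
\item \textit{Right extension}: if $A\ind_M B$, then for all $C$ some $A'\equiv_{MB}A$ satisfies $A'\ind_M BC$.
\item \textit{Symmetry}: $A\ind_M B$ implies $B\ind_M A$.
\item \textit{Left transitivity}: if $M\prec N$, $N\ind_M A$ and $B\ind_N A$, then $NB\ind_M A$.
\item \textit{Right transitivity}: if $M\prec N$, $A\ind_M N$ and $A\ind_N B$, then $A\ind_M NB$.
\end{enumerate}
We call $\ind$ \textbf{admissible} if it satisfies full existence and monotonicity. Two relations are \textbf{compatible} if their conjunction $\ind^1\wedge\ind^2$ satisfies full existence.
\end{definition}

Exchanging the two sides of an admissible relation gives an admissible relation, its \textbf{opposite}. As usual, $a\uind_M b$, $a\iind_M b$ and $a\find_M b$ mean that $\tp(a/Mb)$ has a global extension which is, respectively, finitely satisfiable in $M$ (a \textbf{coheir}), $M$-invariant, and non-forking over $M$. We write $A\aind_M B$ for $\acl(MA)\cap\acl(MB)=M$.

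\begin{definition}
Let $\ind$ be admissible and $\phi(x,y)\in\mathcal L(M)$. We say $\phi$ is \textbf{consistent along} $(b_i)_{i<\omega}$ if $\{\phi(x,b_i):i<\omega\}$ is consistent.
\begin{enumerate}[(i)]
\item $(b_i)_{i<\omega}$ is \textbf{$\ind$-Morley over $M$} if it is $M$-indiscernible and $b_i\ind_M b_{<i}$ for all $i$.
\item $\phi(x,b)$ \textbf{$\ind$-Kim-divides} (resp., \textbf{$\ind$-Conant-divides}) \textbf{over $M$} if $\phi$ is inconsistent along some (resp., every) $\ind$-Morley sequence over $M$ starting with $b$.
\item $\phi(x,b)$ \textbf{$\ind$-Kim-forks over $M$} if it implies a finite disjunction of formulas that $\ind$-Kim-divide over $M$. We say $a$ is \textbf{$\ind$-Kim-independent} from $b$ over $M$ if no formula of $\tp(a/Mb)$ $\ind$-Kim-forks over $M$.
\item \textbf{Conant-independence} is defined as in (iii), starting from $\iind$-Conant-dividing.
\item An admissible $\ind'$ satisfies \textbf{GUWP w.r.t.\ $\ind$} if, over every model, each formula that $\ind$-Kim-divides also $\ind'$-Conant-divides.
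\end{enumerate}
\end{definition}

\begin{convention}
From now on $\ind$ is admissible, and $\kind$ denotes \emph{$\ind$-Kim-independence}. It is the usual Kim-independence when $\ind=\iind$. We write $\K$-divides, $\K$-forks and $\K$-Morley for $\ind$-Kim-divides, $\ind$-Kim-forks and $\kind$-Morley. We say $\ind$ has the \textbf{witnessing property} if $\kind$ satisfies GUWP w.r.t.\ $\ind$.
\end{convention}

We use two standard tools freely. First, by Ramsey's theorem and compactness, if $I=(b_i)_{i<\omega}$ is $M$-indiscernible and $\pi(x,y)$ is a partial type over $M$ with $\bigcup_i\pi(x,b_i)$ consistent, then this set has a realisation $a$ such that $I$ is $Ma$-indiscernible. Second, by the Erd\H{o}s--Rado theorem, from any sufficiently long sequence we can \textbf{extract} a $C$-indiscernible sequence, each finite initial segment of which has the type over $C$ of an increasing subsequence of the original. In particular, every admissible relation has Morley sequences starting with any given tuple.

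\begin{fact}[cf.\ {\cite[\S\S2, 5]{MG}}]\label{invariant}
\begin{enumerate}[(i)]
\item The $\iind$-Morley sequences over $M$ are exactly the Morley sequences over $M$ in $M$-invariant global types.
\item If $q(y)$ is a coheir of $\tp(b/M)$ and $c$ is a tuple, then $q$ extends to a coheir $q'(y,z)$ of $\tp(bc/M)$.
\end{enumerate}
\end{fact}

\begin{fact}[cf.\ {\cite[\S\S4, 6]{MG}}]\label{basic}
\begin{enumerate}[(i)]
\item $\kind$ is admissible, has finite character and right extension, and $\uind\implies\iind\implies\find\implies\kind$.
\item For fixed $b$ and $M$, the condition ``$y\equiv_M b$ and $x\kind_M y$'' is type-definable over $M$.
\item If $a\kind_M b$ and $I$ is $\ind$-Morley over $M$ starting with $b$, then some $I'\equiv_{Mb}I$ is $Ma$-indiscernible. Equivalently, $I$ is $Ma'$-indiscernible for some $a'\equiv_{Mb}a$.
\item If $a\kind_M b$, there is an $Mb$-indiscernible $\K$-Morley sequence over $M$ starting with $a$.
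\end{enumerate}
\end{fact}

The partial type in (ii) consists of $\tp(b/M)$ and the formulas $\neg\phi(x,y)$ such that $\phi(x,b)$ $\K$-forks over $M$. Part (iii) holds because $\tp(a/Mb)$ is consistent along $I$. Part (iv) follows from right extension and extraction.

\section{Compatibility}\label{sec:compatibility}
Full existence lets us make an entire indiscernible sequence independent from a given tuple. We can then choose a convenient term of that sequence. The next lemma records this observation, which is related to the use of quasi-dividing by Chernikov and Kaplan \cite{CK12} to find strictly invariant types.

\begin{lemma}[Selection]\label{selection}
Let $\ind'$ be admissible, $I=(b_i)_{i<\omega}$ an $N$-indiscernible sequence, $a$ a tuple, and $\Sigma(x,y)$ a partial type over $N$. Suppose that $\models\Sigma(a',b_0)$ whenever $a'\equiv_N a$ and $I$ is $Na'$-indiscernible. Then there is $b\equiv_N b_0$ such that $b\ind'_N a$ and $\models\Sigma(a,b)$.
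\end{lemma}
\begin{proof}
Stretch $I$ to length $\lambda=(|T|+|N|+|a|+|b_0|)^+$. By full existence, the stretched sequence has an $N$-conjugate $(c_\alpha)_{\alpha<\lambda}$ with $c_{<\lambda}\ind'_N a$. By monotonicity, $c_\alpha\ind'_N a$ for every $\alpha$.

Suppose that no $c_\alpha$ satisfies $\Sigma(a,y)$. Since $|\Sigma|<\lambda$, a single $\sigma\in\Sigma$ fails at $(a,c_\alpha)$ for infinitely many $\alpha$. Ramsey's theorem and compactness give an $Na$-indiscernible sequence $(c'_i)_{i<\omega}\equiv_N I$ with $\models\neg\sigma(a,c'_0)$. An automorphism over $N$ taking this sequence to $I$ takes $a$ to a counterexample to the hypothesis.
\end{proof}

\begin{proposition}\label{compat}
Suppose $\ind$ has the witnessing property.
\begin{enumerate}[(i)]
\item Every admissible relation is compatible with $\kind$.
\item If $\phi(x,b)$ $\K$-forks over $M$, then it $\K$-divides over $M$.
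\item $a\kind_M b$ iff there is an $Ma$-indiscernible $\K$-Morley sequence over $M$ starting with $b$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with an observation. Suppose $\phi(x,b)\vdash\bigvee_{j<n}\psi_j(x,c_j)$, where each $\psi_j(x,c_j)$ $\K$-divides over $M$, and let $c=c_0\dots c_{n-1}$. Then:
\begin{enumerate}
\item[$(*)$] If $(b^ic^i)_{i<\omega}$ is $\K$-Morley over $M$ and starts with $bc$, then $\phi$ is inconsistent along $(b^i)_{i<\omega}$.
\end{enumerate}
Indeed, a realisation of $\{\phi(x,b^i):i<\omega\}$ would satisfy $\psi_j(x,c^i_j)$ for some $j$ and infinitely many $i$. By indiscernibility, $\psi_j$ would be consistent along the $\K$-Morley sequence $(c_j^i)_{i<\omega}$, contrary to witnessing.

(i) Let $\ind'$ be admissible and fix $a,b,M$. Let $I$ be a Morley sequence over $M$ in a coheir of $\tp(b/M)$, starting with $b$. By Fact \ref{invariant}(ii), for any $c$ we can extend $I$ coordinatewise to a Morley sequence in a coheir of $\tp(bc/M)$ that starts with $bc$. Such a sequence is $\K$-Morley. So, by $(*)$, every formula $\phi(x,b)$ that $\K$-forks over $M$ is inconsistent along $I$. Hence $a'\kind_M b$ whenever $I$ is $Ma'$-indiscernible.

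Apply Lemma \ref{selection} to the opposite of $\ind'$ and the partial type of Fact \ref{basic}(ii). We get $b'\equiv_M b$ with $a\ind'_M b'$ and $a\kind_M b'$. An automorphism over $M$ finishes the proof.

(ii) By (i), $\ind\wedge\kind$ is admissible. With $c$ as above, take an $(\ind\wedge\kind)$-Morley sequence $(b^ic^i)_{i<\omega}$ over $M$ starting with $bc$. Then $(b^i)_{i<\omega}$ is $\ind$-Morley, and $\phi$ is inconsistent along it by $(*)$.

(iii) For ($\Rightarrow$), apply Fact \ref{basic}(iii) to an $(\ind\wedge\kind)$-Morley sequence. For ($\Leftarrow$), each formula of $\tp(a/Mb)$ is consistent along the given sequence. It does not $\K$-divide by witnessing, so it does not $\K$-fork by (ii).
\end{proof}

\begin{corollary}\label{canonical}
Suppose $\ind$ has the witnessing property. Then $\phi(x,b)$ $\K$-forks over $M$ iff it $\ind'$-Kim-divides over $M$ for every admissible $\ind'$. In particular, $\ind'$-Kim-independence implies $\kind$ for every admissible $\ind'$, and the two coincide if $\ind'$ also has the witnessing property.
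\end{corollary}
\begin{proof}
($\Leftarrow$) Take $\ind'=\ind$.

($\Rightarrow$) By Proposition \ref{compat}(i), there is an $(\ind'\wedge\kind)$-Morley sequence over $M$ starting with $b$. By Proposition \ref{compat}(ii) and witnessing, $\phi$ is inconsistent along it.
\end{proof}

\section{Symmetry and transitivity}\label{sec:transitivity}
Nothing in our definitions relates $\ind_M$ to $\ind_N$ when $M\prec N$. Witnessing nevertheless forces transitivity. As in \cite{KR21}, the aim is to find one sequence that is suitably Morley over both bases. The construction there uses the independence theorem for $\NSOP_1$ theories; we use Lemma \ref{selection} instead.

\begin{proposition}\label{forward}
If $\ind$ has the witnessing property, then $\kind$ is symmetric and left transitive.
\end{proposition}
\begin{proof}
Symmetry follows from Fact \ref{basic}(iv) and Proposition \ref{compat}(iii), as in \cite[\S7]{MG}. For left transitivity, suppose that $M\prec N$, $N\kind_M a$ and $b\kind_N a$.
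\begin{claim}
For every tuple $d$, there is $a'\equiv_N a$ with $a'\ind_N d$ and $a'\kind_M d$.
\end{claim}
\begin{proof}[Proof of Claim]
By Proposition \ref{compat}(iii), there is an $N$-indiscernible sequence $I$ which starts with $a$ and is $\K$-Morley over $M$. By the same result, $d'\kind_M a$ whenever $I$ is $Nd'$-indiscernible. Apply Lemma \ref{selection} over $N$ to $\ind$ and the partial type ``$y\equiv_M a$ and $x\kind_M y$''. We obtain $a'\equiv_N a$ with $a'\ind_N d$ and $d\kind_M a'$. Now use symmetry.
\end{proof}
By the Claim, we can build an arbitrarily long sequence $(a_\alpha)$ of realisations of $\tp(a/N)$ with $a_\alpha\ind_N a_{<\alpha}$ and $a_\alpha\kind_M a_{<\alpha}$. Extracting over $N$ and applying an automorphism over $N$, we get a sequence $J$ starting with $a$ which is $\ind$-Morley over $N$ and $\K$-Morley over $M$.

Since $b\kind_N a$, some $J'\equiv_{Na}J$ is $Nb$-indiscernible. This $J'$ is still $\K$-Morley over $M$. Therefore $Nb\kind_M a$, by Proposition \ref{compat}(iii).
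\end{proof}

For the converse we adapt the chain argument of \cite{KR21} (see also \cite{DK22} and \cite[\S7]{MG}). Those versions use symmetry and local character of $\kind$. With right transitivity, finite satisfiability is enough.

\begin{lemma}\label{chain}
Suppose $\kind$ is right transitive. If there is an $Ma$-indiscernible $\K$-Morley sequence over $M$ starting with $b$, then $b\kind_M a$.
\end{lemma}
\begin{proof}
Let $\kappa=(|T|+|M|+|a|+|b|)^+$, and stretch the sequence to an $Ma$-indiscernible $(b_\alpha)_{\alpha<\kappa}$. By finite character, $b_\alpha\kind_M b_{<\alpha}$ for all $\alpha$.

We construct tuples $b'_\alpha$ and a continuous chain $(N_\alpha)_{\alpha<\kappa}$ of models of size $<\kappa$ such that
\[
Mb'_{<\alpha}\subseteq N_\alpha,\qquad b'_{\leq\alpha}\equiv_M b_{\leq\alpha},\qquad b'_\alpha\kind_M N_\alpha .
\]
Put $N_0=M$, take unions at limits, and let $N_{\alpha+1}$ contain $N_\alpha b'_\alpha$. Given $N_\alpha$, choose $c$ with $b'_{<\alpha}c\equiv_M b_{\leq\alpha}$. Then $c\kind_M b'_{<\alpha}$, and right extension gives $b'_\alpha\equiv_{Mb'_{<\alpha}}c$ with $b'_\alpha\kind_M N_\alpha$. After moving the $b'_\alpha$ and $N_\alpha$ by an automorphism over $M$, we may assume that $b'_\alpha=b_\alpha$ for all $\alpha$.

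For each $\alpha$ there are fewer than $\kappa$ formulas $\chi(y)$ over $N_\alpha a$. As $\kappa$ is regular, there is $f(\alpha)<\kappa$ such that any of these formulas satisfied by some $b_\beta$ is satisfied by some $b_\beta$ with $\beta<f(\alpha)$. Let $\delta<\kappa$ be a limit ordinal closed under $f$. Every formula of $\tp(b_\delta/N_\delta a)$ is then satisfied by some $b_\beta$ with $\beta<\delta$, and this $b_\beta$ lies in $N_\delta$. Thus $b_\delta\uind_{N_\delta}a$, and so $b_\delta\kind_{N_\delta}a$.

Since also $b_\delta\kind_M N_\delta$, right transitivity and monotonicity give $b_\delta\kind_M a$. Finally, $b\equiv_{Ma}b_\delta$.
\end{proof}

\begin{theorem}\label{main}
Let $\ind$ be an independence relation satisfying full existence and monotonicity. The following are equivalent:
\begin{enumerate}[(i)]
\item $\ind$-Kim-independence satisfies GUWP w.r.t.\ $\ind$.
\item $\ind$-Kim-independence is right transitive.
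\item $\ind$-Kim-independence is symmetric and left transitive.
\end{enumerate}
\end{theorem}
\begin{proof}
((i) $\Rightarrow$ (iii)) This is Proposition \ref{forward}.

((iii) $\Rightarrow$ (ii)) Immediate.

((ii) $\Rightarrow$ (i)) We first show that $\ind$ and $\kind$ are compatible. Fix $a,b,M$, and let $I$ be $\K$-Morley over $M$ starting with $b$. By Lemma \ref{chain}, $b\kind_M a'$ whenever $I$ is $Ma'$-indiscernible. Apply Lemma \ref{selection} to $\ind$ and the partial type ``$x\equiv_M a$ and $y\kind_M x$''. It gives $b'\equiv_M b$ with $b'\ind_M a$ and $b'\kind_M a$, as required.

Next we show symmetry. Suppose $a\kind_M b$. By compatibility, there is an $(\ind\wedge\kind)$-Morley sequence over $M$ starting with $b$. By Fact \ref{basic}(iii), we may take it to be $Ma$-indiscernible. Lemma \ref{chain} gives $b\kind_M a$.

Finally, suppose $\phi(x,y)$ is consistent along a $\K$-Morley sequence $I$ over $M$ starting with $b$. Choose $a\models\phi(x,b)$ such that $I$ is $Ma$-indiscernible. Then $b\kind_M a$ by Lemma \ref{chain}, so $a\kind_M b$ by symmetry. Hence $\phi(x,b)$ does not $\K$-divide over $M$.
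\end{proof}

\begin{example}\label{examples}
\begin{enumerate}[(i)]
\item The relation $\iind$ has the witnessing property iff $T$ is $\NSOP_1$ \cite{KR20,KR21}. In this case Theorem \ref{main} corresponds to the characterisation of $\NSOP_1$ by transitivity in \cite{KR21}.
\item If $\ind$ holds of all triples, then $\kind=\find$. This is left transitive in every theory, but it is not symmetric in dense linear orders. So ``right'' cannot be replaced by ``left'' in Theorem \ref{main}(ii).
\item If $\kind=\aind$, then $\ind$ has the witnessing property, since $\aind$ is symmetric and transitive. This applies to every free amalgamation theory in the sense of Conant. There we let $A\ind_M B$ say that $\acl(MA)$ and $\acl(MB)$ are freely amalgamated over $M$, and $\kind=\aind$ by \cite[Lemma 7.6]{Con17} (see also \cite[\S\S1, 4]{MutC}).
\item If $\ind$ is stationary and satisfies the generalised freedom axiom, then $\kind$ is left transitive \cite[\S7]{MG}. So $\ind$ has the witnessing property as soon as $\kind$ is symmetric. By \cite[\S5]{MutC}, this covers the generic graphs without short cycles and the $\omega$-categorical Hrushovski constructions considered there.
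\end{enumerate}
\end{example}

\begin{question}\label{question}
Can left transitivity be omitted from Theorem \ref{main}(iii)?
\end{question}

\section{Dichotomies}\label{sec:dichotomies}
We recall the dividing lines involved.

\begin{definition}
\begin{enumerate}[(i)]
\item A formula $R(x,y)$ has an \textbf{infinite chain} if there is $(a_i)_{i<\omega}$ with $\models R(a_i,a_j)$ for all $i<j$. For $n\geq3$, $T$ is $\SOP_n$ if some formula has an infinite chain and no directed $n$-cycle.
\item $T$ is $\PM$ if there is a formula $\phi(x,y)$ with the following property \cite[Proposition 6.3]{Bai24}. For every finite graph on a vertex set $V$, there are $(b_v)_{v\in V}$ such that $\{\phi(x,b_v):v\in C\}$ is consistent for every clique $C$, while $\phi(x,b_v)\wedge\phi(x,b_{v'})$ is inconsistent for all distinct non-adjacent $v,v'$.
\item $T$ is $k$-$\ATP$ if there are $\phi(x,y)$ and $(b_\eta)_{\eta\in2^{<\omega}}$ such that $\{\phi(x,b_\eta):\eta\in X\}$ is consistent for every antichain $X$ and inconsistent for every chain $X$ of size $k$. We write $\ATP$ for $2$-$\ATP$.
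\end{enumerate}
\end{definition}

For every $k\geq2$, a $k$-$\ATP$ theory is $\ATP$ \cite[Lemma 3.20]{AKL23}. Applying (ii) to the incomparability graphs of finite trees shows that $\PM$ implies $\ATP$. In turn, $\ATP$ implies the property $\BTP$ of \cite{KrR24}; see \cite{Han23}.

\subsection{Amalgamation of squares}
The proofs of $\NSOP_4$ due to Patel, Conant and Mutchnik (see \cite{Con17,MutC}) close up two paths into a cycle of length four. The following version needs neither stationarity nor invariant types, and holds for every admissible $\ind$.

\begin{lemma}\label{square}
Let $c_0,c_1$ be the first two terms of an $M$-indiscernible sequence. Suppose $u\kind_M bc_0$ and $w\kind_M bc_1$. Then there are $c,u',w'$ with
\[
u'b\equiv_M ub,\qquad u'c\equiv_M uc_0,\qquad w'b\equiv_M wb,\qquad w'c\equiv_M wc_1 .
\]
\end{lemma}
\begin{proof}
\begin{claim}
For every tuple $d$, there is $b'c'_0c'_1\equiv_M bc_0c_1$ with $b'c'_0c'_1\ind_M d$ and $c'_0\equiv_{Md}c'_1$.
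\end{claim}
\begin{proof}[Proof of Claim]
Stretch the sequence to $(c_\alpha)_{\alpha<\lambda}$, where $\lambda$ exceeds the number of types over $Md$ in the relevant variables. For $\alpha<\beta$, choose $b_{\alpha\beta}$ with $b_{\alpha\beta}c_\alpha c_\beta\equiv_M bc_0c_1$. By full existence, this whole family has an $M$-conjugate that is $\ind$-independent from $d$ over $M$. In that conjugate, two of the $c_\alpha$ have the same type over $Md$. Conclude by monotonicity.
\end{proof}
Iterating the Claim and extracting, we obtain an $\ind$-Morley sequence $(b^ic_0^ic_1^i)_{i<\omega}$ over $M$ which starts with $bc_0c_1$ and satisfies $c_0^1\equiv_{Mb}c_1^1$. By monotonicity and Fact \ref{basic}(iii), there are $u'\equiv_{Mbc_0}u$ and $w''\equiv_{Mbc_1}w$ such that $(b^ic_0^i)_{i<\omega}$ is $Mu'$-indiscernible and $(b^ic_1^i)_{i<\omega}$ is $Mw''$-indiscernible. Thus $u'c_0^1\equiv_M uc_0$ and $w''c_1^1\equiv_M wc_1$. Take $\sigma\in\Aut(\M/Mb)$ with $\sigma(c_1^1)=c_0^1$, and put $c=c_0^1$ and $w'=\sigma(w'')$.
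\end{proof}

\begin{lemma}\label{total}
Suppose $\kind$ is symmetric. Let $(a_i)_{i\in Y}$ be a Morley sequence over $M$ in an $M$-invariant type $p$, indexed by a linear order $Y$. Then $a_U\kind_M a_W$ for all disjoint $U,W\subseteq Y$.
\end{lemma}
\begin{proof}
By finite character we may assume $U\cup W$ is finite, and we induct on its size. By symmetry, we may assume its largest element lies in $U$. So it is enough to show that $e\kind_M b$ and $a\models p|_{Meb}$ imply $ae\kind_M b$.

Suppose instead that a formula of $\tp(ae/Mb)$ implies $\bigvee_{j<n}\psi_j(x,d_j)$, where each disjunct $\K$-divides over $M$. By right extension, we may move $d_{<n}$ over $Mb$ so that $e\kind_M bd_{<n}$. We may also assume $a\models p|_{Mebd_{<n}}$, since this does not change $\tp(ae/Mb)$. Now $\models\psi_j(ae,d_j)$ for some $j$.

Let $J$ be an $\ind$-Morley sequence over $M$, starting with $d_j$, along which $\psi_j$ is inconsistent. By Fact \ref{basic}(iii), we may take $J$ to be $Me$-indiscernible. Let $a'\models p|_{MeJ}$. By invariance of $p$, $J$ is $Ma'e$-indiscernible, and $\models\psi_j(a'e,d_j)$. So $\psi_j$ is consistent along $J$, a contradiction.
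\end{proof}

\begin{lemma}\label{limit}
If $R(x,y)$ has an infinite chain, there are $M$ and a coheir $p$ over $M$ such that every Morley sequence $(a_i)$ in $p$ over $M$ satisfies $R(a_i,a_j)$ for $i<j$.
\end{lemma}
\begin{proof}
By compactness, there is $(d_i)_{i<\omega}$ with $\models R(d_j,d_i)$ for $i<j$. Let $M$ contain the $d_i$, and let $p(y)$ be the limit of their global types along a non-principal ultrafilter. If $c\models p|_M$, then $\models R(c,d_i)$ for all $i$, so $R(c,y)\in p$.
\end{proof}

The next result is the analogue of \cite[\S6]{MutC} for an arbitrary admissible relation. No form of Kim's Lemma is assumed.

\begin{proposition}\label{nsop4}
If $\kind$ is symmetric, then $T$ is $\NSOP_4$.
\end{proposition}
\begin{proof}
Suppose $R$ has an infinite chain. Take $M,p$ from Lemma \ref{limit} and a Morley sequence $a_0,\dots,a_4$ in $p$ over $M$. By Lemma \ref{total}, $a_1\kind_M a_2a_0$ and $a_3\kind_M a_2a_4$. The pair $a_0,a_4$ begins a Morley sequence in $p$. Apply Lemma \ref{square} with $(c_0,u,b,w,c_1)=(a_0,a_1,a_2,a_3,a_4)$. The result satisfies $R(c,u')\wedge R(u',b)\wedge R(b,w')\wedge R(w',c)$.
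\end{proof}

\subsection{Positive maximality}
Under witnessing, Lemma \ref{square} can be iterated. We need one more preliminary.

\begin{lemma}\label{joint}
Suppose $\ind$ has the witnessing property. If $u\kind_M a$ and $u\kind_M b$, then $u\kind_M ab_0$ for some $b_0\equiv_{Mu}b$.
\end{lemma}
\begin{proof}
Let $J$ be an $(\ind\wedge\kind)$-Morley sequence over $M$ starting with $u$. By symmetry and Fact \ref{basic}(iii), $\tp(a/Mu)$ and $\tp(b/Mu)$ are each consistent along $J$. So is their union, taken in disjoint variables. Hence there are $a'\equiv_{Mu}a$ and $b'\equiv_{Mu}b$ such that $J$ is $Ma'b'$-indiscernible. By Proposition \ref{compat}(iii) and symmetry, $u\kind_M a'b'$. Move $a'$ to $a$ over $Mu$.
\end{proof}

The formula used below is the one that realises interval graphs in \cite[\S3]{Bai26}, where it is traced to work of Kaplan, Ramsey and Simon. We show that witnessing makes it realise all graphs.

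\begin{theorem}\label{pm}
If the conditions of Theorem \ref{main} hold for some $\ind$, then $T$ is either $\NSOP_3$ or $\PM$.
\end{theorem}
\begin{proof}
Suppose $R$ has an infinite chain and no directed $3$-cycle. Take $M,p$ from Lemma \ref{limit}. In this proof, a \emph{$p$-sequence} is a Morley sequence in $p$ over $M$.
\begin{claim}
Let $Y,Z$ be finite linear orders, and let $Y_l\subseteq Y$ and $Z_l\subseteq Z$ for $l<m$. There are $p$-sequences $(a_i)_{i\in Y}$ and $(b_j)_{j\in Z}$, and tuples $(e_l)_{l<m}$, such that:
\begin{enumerate}[(a)]
\item $\models R(a_i,e_l)$ for all $i\in Y_l$, and $\models R(e_l,b_j)$ for all $j\in Z_l$;
\item $\models R(b_j,a_i)$ whenever $(i,j)\notin\bigcup_{l<m}Y_l\times Z_l$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
We induct on $m$, for all $Y$ and $Z$ at once. For $m=0$, take a single $p$-sequence which lists the $b_j$ and then the $a_i$.

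Now suppose $Y_l,Z_l$ are given for $l\leq m$. For each $n<\omega$, apply the induction hypothesis to the lexicographic orders $Y\times n$ and $Z\times n$, with the subsets $Y_l\times n$ and $Z_l\times n$ for $l<m$. By compactness, we get $p$-sequences $(a_{i,k})_{(i,k)\in Y\times\omega}$ and $(b_{j,k})_{(j,k)\in Z\times\omega}$, and tuples $e_{<m}$, which satisfy the corresponding instances of (a) and (b). These requirements are type-definable over $M$. They are also preserved when each row $(a_{i,k})_{k<\omega}$ or $(b_{j,k})_{k<\omega}$ is replaced by a subsequence. So, by Ramsey's theorem and compactness, we may assume that all the rows are mutually indiscernible over $Me_{<m}$.

Put $a_i=a_{i,0}$ and $b_j=b_{j,0}$. Let $\bar a=(a_i)_{i\in Y_m}$ and $\bar b=(b_j)_{j\in Z_m}$, and let $u$ consist of $e_{<m}$ together with the remaining $a_i$ and $b_j$. The sequence $((a_{i,k})_{i\in Y_m})_{k<\omega}$ starts with $\bar a$ and is $Mu$-indiscernible. It is $\K$-Morley over $M$ by Lemma \ref{total}. Hence $u\kind_M\bar a$ by Proposition \ref{compat}(iii). In the same way, $u\kind_M\bar b$. Lemma \ref{joint} gives $\bar b_0\equiv_{Mu}\bar b$ with $u\kind_M\bar a\bar b_0$.

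Choose $w\models p|_{M\bar a}$, and then a Morley sequence $\bar b_1$ in $p$ over $M\bar a\bar b_0w$, indexed by $Z_m$. Then $\bar aw\bar b_1$ is a $p$-sequence, so $w\kind_M\bar a\bar b_1$ by Lemma \ref{total}. Also $\bar b_0\bar b_1$ is a $p$-sequence, so $\bar b_0,\bar b_1$ begin an $M$-indiscernible sequence. By Lemma \ref{square}, there are $\bar b',u',w'$ with
\[
u'\bar a\equiv_M u\bar a,\qquad u'\bar b'\equiv_M u\bar b,\qquad w'\bar a\equiv_M w\bar a,\qquad w'\bar b'\equiv_M w\bar b_1 .
\]
Replace $u,\bar b$ by $u',\bar b'$, and set $e_m=w'$.

All the $a_i$ lie in $u\bar a$, all the $b_j$ lie in $u\bar b$, and $e_{<m}$ lies in $u$. So the first two equivalences preserve both $p$-sequences, as well as (a) for $l<m$. The last two give (a) for $l=m$. Finally, if $(i,j)\notin Y_m\times Z_m$, then $a_i$ or $b_j$ lies in $u$, so the pair lies in $u\bar a$ or in $u\bar b$. Thus every instance of (b) that is still required is preserved.
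\end{proof}
Let $\phi(x;y,z):=R(y,x)\wedge R(x,z)$. Given a finite graph on $V$, order $V$ arbitrarily and list its cliques as $(C_l)_{l<m}$. Apply the Claim with $Y=Z=V$ and $Y_l=Z_l=C_l$. By (a), $e_l$ realises $\{\phi(x;a_v,b_v):v\in C_l\}$. If $v,v'$ are distinct and non-adjacent, then $\models R(b_v,a_{v'})$ by (b). A realisation $e$ of $\phi(x;a_v,b_v)\wedge\phi(x;a_{v'},b_{v'})$ would then give the directed $3$-cycle $e,b_v,a_{v'}$. Therefore $\phi$ witnesses $\PM$.
\end{proof}

\begin{corollary}
Every theory in Example \ref{examples}(iii) or (iv) is either $\NSOP_1$ or $\PM$. In particular, this holds for all free amalgamation theories.
\end{corollary}
\begin{proof}
Combine Theorem \ref{pm} with $\SOP_1=\SOP_2$ \cite{MutN} and $\SOP_2=\SOP_3$ \cite{Che26}.
\end{proof}

\subsection{The antichain tree property}
We now take up the hypothesis of \cite[\S9]{MG}, which asks only that invariant Morley sequences be witnesses. The tree below has the shape used by Hanson in \cite[\S1.2]{Han23}. He controls its antichains by strong bi-invariance, which we do not assume.

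\begin{theorem}\label{atp}
Let $\ind\implies\iind$ satisfy full existence and monotonicity, and suppose that $\iind$ satisfies GUWP w.r.t.\ $\ind$. Then $T$ is either $\NSOP_1$ or $\ATP$.
\end{theorem}
\begin{proof}
Suppose $T$ is $\SOP_1$. By \cite[Theorem 3.16]{KR20}, there are $M$, $\phi(x,b)$, $k<\omega$ and $M$-invariant extensions $p,q$ of $\tp(b/M)$ such that $\phi$ is consistent along Morley sequences in $p$ and $k$-inconsistent along Morley sequences in $q$.

Call a finite tuple $H$ of realisations of $\tp(b/M)$ \emph{good} if $\bigwedge_{h\in H}\phi(x,h)$ is consistent along some $\iind$-Morley sequence over $M$ starting with $H$. By GUWP, it is then consistent along every $\ind$-Morley sequence over $M$ starting with $H$. The tuple $b$ is good. Goodness passes to $M$-conjugates and to subtuples, listed in any order. Write $X\leq H$ if $X$ is $M$-conjugate to a subtuple of $H$.

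Fix an $|M|^+$-saturated $N\succ M$ and an $\ind$-Morley sequence over $M$ starting with $N$. By Fact \ref{invariant}(i), it is a Morley sequence in some $M$-invariant type $r$. Call the restrictions of $r$ to finite tuples from $N$ \emph{special}. By monotonicity, Morley sequences over $M$ in special types are $\ind$-Morley. By saturation of $N$, the type over $M$ of any finite tuple has a special extension. Likewise, if $X$ is a subtuple of a finite tuple $H$, then any special extension of $\tp(X/M)$ extends to a special extension of $\tp(H/M)$.
\begin{claim}
Let $H$ be good, $X\leq H$, and $s$ a special extension of $\tp(X/M)$. If $X'\models s|_{MH}$, then $HX'$ is good.
\end{claim}
\begin{proof}[Proof of Claim]
We may assume $X$ is a subtuple of $H$. Extend $s$ to a special extension $s'$ of $\tp(H/M)$, and let $(H_i)_{i<\omega}$ be Morley in $s'$ over $M$ with $H_0=H$. This sequence is $\ind$-Morley, so $\{\phi(x,h):h\in H_i,\ i<\omega\}$ is consistent. The sequence $(H_{2i}H_{2i+1})_{i<\omega}$ is $\iind$-Morley over $M$, so $H_0H_1$ is good. Finally, $HX'\leq H_0H_1$.
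\end{proof}
We construct trees $B_n=(b_\eta)_{\eta\in2^{\leq n}}$ and good tuples $G_n$ with two properties. Each $b_\eta$ realises $q$ over $M$ and the nodes strictly above it, and $X\leq G_n$ for every antichain $X$ of $B_n$. Start with $B_0=G_0=b$.

Given $B_n$ and $G_n$, let $s$ be a special extension of $\tp(B_n/M)$. Choose $B'\models s|_{MB_n}$ and $b^*\models q|_{MB_nB'}$. Let $B_{n+1}$ have root $b^*$ and immediate subtrees $B_n$ and $B'$. List the antichains of $B_n$ as $X_1,\dots,X_t$, and let $s_l$ be the restriction of $s$ to $X_l$; it is special. Successively choose $X'_l\models s_l|_{MG_nX'_{<l}}$. By the Claim, applied $t$ times, $G_{n+1}:=G_nX'_1\dots X'_t$ is good.

An antichain of $B_{n+1}$ that is contained in $\{b^*\}$ or in one of the two subtrees is $\leq G_n$. Any other has the form $YX''_l$, where $Y$ is an antichain of $B_n$ and $X''_l$ is the copy of $X_l$ in $B'$. Take a subtuple $Y^*\equiv_M Y$ of $G_n$. By invariance of $s_l$, we have $YX''_l\equiv_M Y^*X'_l$, so $YX''_l\leq G_{n+1}$. This completes the construction.

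In each $B_n$, antichains are good and hence consistent. Chains, read towards the root, are Morley sequences in $q$ and hence $k$-inconsistent. By compactness $T$ is $k$-$\ATP$, and so $\ATP$.
\end{proof}

\begin{example}
All the theories shown to be $\BTP$ in \cite[\S9]{MG} are $\ATP$. This includes the generic $\mathbf H_4$-free $3$-hypertournament.
\end{example}

\section{Asymmetry of Conant-independence}\label{sec:example}
If $\ind$ has the witnessing property and $\ind\implies\iind$, then $\kind$ is Conant-independence \cite[\S5]{MG}. Without the second assumption the two can differ, because the Morley sequences along which most formulas are consistent need not come from invariant types. We use this to break the symmetry of Conant-independence.

Consider structures with two sorts $P,Q$, a relation $E\subseteq P\times Q$, a symmetric irreflexive relation $D\subseteq Q^2$, and a relation $S\subseteq Q^3$, such that for all distinct $c,c'\in Q$:
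\begin{enumerate}
\item[(A1)] if $E(e,c)$ and $E(e,c')$, then $D(c,c')$;
\item[(A2)] if $D(d,c)$ and $D(d,c')$, then exactly one of $S(d,c,c')$ and $S(d,c',c)$ holds.
\end{enumerate}
When gluing such structures, $S$ will be left undefined on the triples that lie in none of the pieces. To \textbf{complete} $S$, we fix a linear order and declare, on those triples, that $S(d,c,c')$ holds iff $c<c'$. Then (A2) holds automatically on those triples.

Given structures $X,Y$ with common substructure $Z=X\cap Y$, amalgamate them as follows. Add no $E$-edges, put $D$ between all $Q$-points of $X\setminus Z$ and all $Q$-points of $Y\setminus Z$, and complete $S$. To check (A1), suppose $E(e,c)$ and $E(e,c')$. If $e\notin Z$, the three points lie in one factor. If $e\in Z$, either they lie in one factor or $D(c,c')$ has been added.

So the finite structures satisfying (A1) and (A2) form a Fra\"iss\'e class with strong amalgamation. Let $T_*$ be the theory of its limit. It is $\omega$-categorical, eliminates quantifiers, and has trivial algebraic closure. Any small extension of a small substructure of $\M\models T_*$ that satisfies (A1) and (A2) embeds in $\M$ over that substructure.

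\begin{theorem}\label{asym}
There is an $\omega$-categorical $\NSOP_4$ theory in which the conditions of Theorem \ref{main} hold for some $\ind$, but Conant-independence is not symmetric.
\end{theorem}
\begin{proof}
Work in $T_*$. Let $A\ind_M B$ mean that $A\setminus M$ and $B\setminus M$ are disjoint, that there are no $E$-edges between them, and that $D$ holds between all their $Q$-points. This relation is monotone, and the amalgam above gives full existence.
\begin{claim}
$a\kind_M b$ iff $a\cap b\subseteq M$.
\end{claim}
\begin{proof}[Proof of Claim]
If $c\in(a\cap b)\setminus M$, then $x=c$ $\K$-divides over $M$. For the converse, the relation $a\cap b\subseteq M$ has right extension by strong amalgamation. So it is enough to show that it makes $\tp(a/Mb)$ consistent along any $\ind$-Morley sequence $(b_i)_{i<\omega}$ over $M$ starting with $b$. We may assume $a$ and $b$ are disjoint from $M$.

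Adjoin a new tuple $a'$ to $M\cup\bigcup_i b_i$ so that $Ma'b_i\cong Mab$ for each $i$, and complete $S$. An instance of (A1) that lies in none of the pieces has one point in $a'$ and its other two points in $b_i$ and $b_j$, for some $i\neq j$. There are no $E$-edges between $b_i$ and $b_j$, so its $P$-point is the one in $a'$. Its two $Q$-points are then $D$-related, as required.
\end{proof}
Thus $\kind=\aind$, so the conditions of Theorem \ref{main} hold. By Proposition \ref{nsop4}, $T_*$ is $\NSOP_4$.

Now fix any $M$. Choose $a\in P\setminus M$ and $b\in Q\setminus M$ such that $E(a,b)$ is the only instance of $E$, $D$ or $S$ in $Mab$ that involves $a$ or $b$.
\begin{claim}
$a$ is not Conant-independent from $b$ over $M$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $q(y)$ be an $M$-invariant extension of $\tp(b/M)$. Choose distinct $c,c'\models\tp(b/M)$ such that no instance of $E$, $D$ or $S$ in $Mcc'$ involves $c$ or $c'$. Then $cc'\equiv_M c'c$. If $D(y,c)\in q$, then by invariance $q$ also contains $D(y,c')$ and $S(y,c,c')\leftrightarrow S(y,c',c)$, which contradicts (A2). So $\neg D(y,c)\in q$.

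By invariance, no two terms of a Morley sequence in $q$ over $M$ are $D$-related. These terms are distinct, because $b\notin M$. By (A1), $E(x,y)$ is $2$-inconsistent along the sequence. Hence $E(x,b)$ $\iind$-Conant-divides over $M$.
\end{proof}
\begin{claim}
$b$ is Conant-independent from $a$ over $M$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose a formula of $\tp(b/Ma)$ implies $\bigvee_{j<n}\psi_j(y,d_j)$. We show that some disjunct does not $\iind$-Conant-divide over $M$. Let $C$ enumerate $ad_{<n}\setminus M$. Adjoin to $MC$ a new point $b'$ with $Mab'\cong Mab$, whose only $E$-neighbour is $a$ and whose $D$-neighbours are exactly the $Q$-points of $C$. Complete $S$. Since $a$ has no $E$-neighbour in $M$, (A1) holds. So we may take $b'\in\M$, and then $\models\psi_j(b',d_j)$ for some $j$.

Let $(C_i)_{i<\omega}$ be a Morley sequence over $M$ in a coheir of $\tp(C/M)$, starting with $C$. The $C_i$ are pairwise disjoint. Write $a_i$ for the copy of $a$ in $C_i$. Adjoin a new point $b''$ to $M\cup\bigcup_iC_i$ so that $MC_ib''\cong MCb'$ for each $i$, and complete $S$.

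The $E$-neighbours of $b''$ are the $a_i$. Any other $E$-neighbour of an $a_i$ lies outside $M$, hence in some $C_{i'}$, and so is $D$-related to $b''$. Thus (A1) holds, and we may take $b''\in\M$. It shows that $\psi_j$ is consistent along an $\iind$-Morley sequence over $M$ starting with $d_j$.
\end{proof}
The last two claims show that Conant-independence is not symmetric in $T_*$.
\end{proof}

\end{document}
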